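\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\sa}{{\rm s}}

\begin{document}

\title{The domination game on connected claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rall's $1/2$-conjecture says that the game domination number $\gamma_g(G)$ of a traceable graph $G$ is at most $\left\lceil \frac{1}{2}n(G)\right\rceil$. Bujt\'as, Ir\v si\v c, and Klav\v zar proved it for line graphs. We give a one-page, self-contained proof of their theorem. The proof counts the undominated vertices and the components they induce. It makes no use of the Hamiltonian path, and it yields the same bound for every connected claw-free graph.
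\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C57, 05C69, 05C76

\section{Introduction}
\label{sec:intro}

The domination game originates in~\cite{bresar-2010}, and its first decade is surveyed in the book~\cite{book-2021}. A central problem is to bound the game domination number $\gamma_g(G)$ in terms of the order $n(G)$. For isolate-free graphs, the sharp bound $\frac{3}{5}n(G)$ was conjectured in~\cite{kinnersley-2013} and established by Versteegen~\cite{versteegen-2024}. Two further conjectures predict when $3/5$ can be lowered to $1/2$. The first is due to Rall, see~\cite{james-2019}, and the second to Bujt\'as, Ir\v si\v c, and Klav\v zar~\cite{BIK}.

\begin{conjecture}
\label{conj:Rall}
Every traceable graph $G$ satisfies $\gamma_g(G) \le \left\lceil \frac{1}{2}n(G)\right\rceil$.
\end{conjecture}

\begin{conjecture}
\label{conj:mindeg}
Every graph $G$ of minimum degree at least $2$ satisfies $\gamma_g(G) \le \left\lceil \frac{1}{2}n(G)\right\rceil$.
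\end{conjecture}

Portier and Versteegen~\cite{portier} obtained the coefficient $10/17$ in both settings. Conjecture~\ref{conj:Rall} has been confirmed for several families, including unicyclic graphs~\cite{BIKX} and Sierpi\'nski graphs~\cite{dravec-2026}. The main theorem of~\cite{BIK} confirms it for line graphs. The proof there translates the problem into the edge domination game, treats graphs with an edge dominating circuit by a case analysis of edge weights, and passes from circuits to trails by the imagination strategy. Paths and cycles are handled separately, through the formulas from~\cite{kosmrlj-2017}. The same paper gives the bound $\frac{1}{2}n(G)$ for claw-free cubic graphs and the bound $\left\lceil \frac{11}{20}n(G)\right\rceil$ for claw-free graphs of minimum degree at least $2$.

In this paper we prove the theorem on line graphs directly, without any of these steps. Section~\ref{sec:prelim} fixes the notation and explains the method and its origins. In Section~\ref{sec:main} we show that $\gamma_g(G) \le \left\lceil \frac{1}{2}n(G)\right\rceil$ for every connected claw-free graph $G$. This contains the theorem on line graphs. It also settles Conjecture~\ref{conj:Rall} for claw-free graphs and Conjecture~\ref{conj:mindeg} for connected claw-free graphs. In Section~\ref{sec:cubic}, which is not needed for the main result, the same argument recovers the bound $\frac{1}{2}n(G)$ of~\cite{BIK} for claw-free cubic graphs and for Hamiltonian line graphs other than cycles. We close with remarks on sharpness and on the hypotheses.

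\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple. We write $N(v)$ and $N[v]=N(v)\cup\{v\}$ for the open and the closed neighborhood of a vertex $v$, always taken in the graph $G$ on which the game is played. The vertex $v$ \emph{dominates} the vertices of $N[v]$. If $H$ is an induced subgraph of $G$ and $X\subseteq V(G)$, then $H-X$ is the subgraph induced by $V(H)\setminus X$. We abbreviate $H-\{v\}$ to $H-v$; thus $H-v=H$ if $v\notin V(H)$. A graph is \emph{traceable} if it has a Hamiltonian path, and \emph{claw-free} if no induced subgraph of it is a \emph{claw} $K_{1,3}$. The vertices of the \emph{line graph} $L(F)$ are the edges of $F$, two of them being adjacent when they have a common end.

In the \emph{domination game} on $G$, Dominator and Staller take turns playing a vertex. A move is \emph{legal} if it dominates a vertex that no earlier move has dominated, and only legal moves may be played. The game stops once all vertices are dominated. Dominator tries to minimize the number of moves and Staller tries to maximize it. The number of moves under optimal play is $\gamma_g(G)$ if Dominator starts, and $\gamma_g'(G)$ if Staller starts.

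\subsection{On the potential function}
\label{sec:potential}

For a graph $H$ with $n(H)$ vertices and $c(H)$ components, set
$$f(H)=n(H)+c(H).$$
This function is additive over components, and it is $0$ if $H$ has no vertices. During a game on $G$, the letter $H$ denotes the subgraph induced by the currently undominated vertices. A move $v$ replaces $H$ by $H-N[v]$, and so it decreases the \emph{potential} $f(H)$ by
$$\sa(v)=f(H)-f(H-N[v]).$$

Potential functions were brought to the domination game by Bujt\'as~\cite{bujtas-2015}. Our accounting, in which two consecutive moves gain either $3+1$ or $2+2$, is up to a factor of $2$ that of~\cite[Theorem~4.4]{BIK}; on a cycle, the potential used there equals $2f$ after the first move. The way we use claw-freeness is the observation behind~\cite[Claim~5.2(a)]{BIK}. Undominated components that are paths were charged half a move each in~\cite[Section~4]{BIKX}, by means of the Union Lemma of~\cite{dorbec-2019}, and components are also counted in the study of related games on paths in~\cite{bresar-2019}. The new point is that in a claw-free graph this count works for components of arbitrary shape, so that connectivity can take the place of the edge dominating circuit.

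\section{Connected claw-free graphs}
\label{sec:main}

The moves of both players are estimated by a single inequality.

\begin{lemma}
\label{lem:key}
Let $K$ be a connected induced subgraph of a claw-free graph $G$. If $v\in V(G)$ dominates at least one vertex of $K$, then
$$f(K-N[v])\le n(K-v).$$
\end{lemma}

\proof Let $S=N(v)\cap V(K)$. As $K$ is connected and meets $N[v]$, every component of $K-N[v]$ has a neighbor in $N[v]\cap V(K)$. This neighbor cannot be $v$, so it lies in $S$. No vertex $x\in S$ has neighbors $a$ and $b$ in two different components of $K-N[v]$, for then $x,v,a,b$ would induce a claw with center $x$. Hence $c(K-N[v])\le |S|$. Adding $n(K-N[v])=n(K-v)-|S|$ gives the inequality. \qed

\begin{theorem}
\label{thm:main}
If $G$ is a connected claw-free graph, then
$$\gamma_g(G)\le \left\lceil \frac{n(G)}{2}\right\rceil.$$
\end{theorem}

\proof Consider any position of the game, with undominated subgraph $H$.

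\begin{claim}
\label{cl:any}
Every legal move $v$ has $\sa(v)\ge 1$.
\end{claim}

\proof The move dominates a vertex in at least one component $K$ of $H$. For each such component, Lemma~\ref{lem:key} gives $f(K-N[v])\le n(K)=f(K)-1$. The other components do not change. \smallqed

\begin{claim}
\label{cl:dom}
If $H$ has an edge, then some legal move $v$ has $\sa(v)\ge 3$.
\end{claim}

\proof Take a component $K$ of $H$ with at least two vertices, a leaf $u$ of a spanning tree of $K$, and the neighbor $v$ of $u$ in this tree. The move $v$ is legal and changes no other component of $H$. Since $K-u$ is connected and contains $v$, Lemma~\ref{lem:key} applies to $K-u$. As $u\in N[v]$, we obtain
$$f(K-N[v])=f\big((K-u)-N[v]\big)\le n(K)-2=f(K)-3,$$
as claimed. \smallqed
\medskip

Let a \emph{round} be a move of Dominator together with Staller's reply, if there is one. If $H$ has an edge at the start of a round, then Dominator plays as in Claim~\ref{cl:dom}. His move decreases the potential by at least $3$, and a reply decreases it by at least $1$ by Claim~\ref{cl:any}. If $H$ has no edge, then $f(H)=2n(H)$ from this point on, so every further move decreases the potential by at least $2$. In each round, therefore, the potential drops by at least twice the number of moves made. It starts at $n(G)+1$ and ends at $0$, whence
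$\gamma_g(G)\le \lfloor (n(G)+1)/2\rfloor=\lceil n(G)/2\rceil$. \qed

The main theorem of Bujt\'as, Ir\v si\v c, and Klav\v zar is a special case.

\begin{corollary}[{\cite[Theorem~4.12]{BIK}}]
\label{cor:line}
Every traceable line graph $G$ satisfies $\gamma_g(G)\le \left\lceil \frac{1}{2}n(G)\right\rceil$.
\end{corollary}

\proof A traceable graph is connected. A line graph is claw-free, because among any three edges that meet an edge $e$, two contain the same end of $e$. So Theorem~\ref{thm:main} applies. \qed

\section{Cubic and $2$-connected claw-free graphs}
\label{sec:cubic}

If Dominator has a good opening move in every component, then neither the rounding nor the connectivity in Theorem~\ref{thm:main} is needed.

\begin{theorem}
\label{thm:floor}
Let $G$ be a claw-free graph. If every component of $G$ has a vertex of degree at least $3$ that is adjacent to no cut vertex, then $\gamma_g(G)\le \frac{1}{2}n(G)$.
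\end{theorem}

\proof Call a component of $G$ \emph{untouched} if none of its vertices has been played. Let $f^*$ be $f(H)$ minus the number of untouched components. Then $f^*$ starts at $n(G)$ and ends at $0$. A move $v$ in an untouched component $K$ decreases $f^*$ by $n(K)-f(K-N[v])$, which is at least $1$ by Lemma~\ref{lem:key}. Any other legal move $v$ decreases $f^*$ by $\sa(v)$. Claims~\ref{cl:any} and~\ref{cl:dom} remain valid, since their proofs do not use the connectivity of $G$. In particular, every move decreases $f^*$ by at least $1$.

Whenever there is an untouched component $K$ at his turn, Dominator plays a vertex $v$ of $K$ that has degree $d\ge 3$ and is adjacent to no cut vertex. Every component of $K-N[v]$ has at least two neighbors in $N(v)$, as a unique one would be a cut vertex. By claw-freeness, no two of these components have a common neighbor in $N(v)$. Thus
$$f(K-N[v])\le n(K)-(d+1)+\lfloor d/2\rfloor\le n(K)-3,$$
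and the move decreases $f^*$ by at least $3$. Once no untouched component is left, $f^*=f(H)$ and Dominator continues as in the proof of Theorem~\ref{thm:main}. In each round $f^*$ drops by at least twice the number of moves made, and the bound follows. \qed

\begin{corollary}
\label{cor:floor}
Let $G$ be a claw-free graph. If $G$ is cubic, or if $G$ is $2$-connected and not a cycle, then $\gamma_g(G)\le \frac{1}{2}n(G)$.
\end{corollary}

\proof We check the hypothesis of Theorem~\ref{thm:floor}. In both cases every component has a vertex of degree at least $3$, and this suffices for a component without cut vertices. In a cubic component with a cut vertex, take an end-block $B$ and its unique cut vertex $z$. The vertices of $B-z$ have all three neighbors in $B$, so $n(B)\ge 4$, while $z$ has at most two neighbors in $B$. Hence some vertex of $B-z$ is not adjacent to $z$, and it is then adjacent to no cut vertex. \qed

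The cubic case of Corollary~\ref{cor:floor} is~\cite[Theorem~3.1]{BIK}. The $2$-connected case covers the Hamiltonian line graphs other than cycles, for which the bound appears, in terms of the edge domination game, in~\cite[Theorem~4.4]{BIK}.

\section{Concluding remarks}

Theorem~\ref{thm:main} and Corollary~\ref{cor:line} are sharp, since $\gamma_g(P_n)=\gamma_g(C_n)=\lceil n/2\rceil$ whenever $n\ge 4$ and $n\not\equiv 3 \pmod 4$, see~\cite{kosmrlj-2017}. Claw-freeness cannot be omitted from Theorem~\ref{thm:main}: the tree obtained by joining the centers of two copies of $P_5$ has order $10$ and game domination number $6$, see~\cite[Section~1]{portier}.

Theorem~\ref{thm:main} also holds with $\gamma_g'$ in place of $\gamma_g$. Indeed, by Lemma~\ref{lem:key} with $K=G$, an opening move of Staller lowers the potential from $n(G)+1$ to at most $n(G)-1$, after which Dominator plays as before.

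For a claw-free graph that need not be connected, the proof of Theorem~\ref{thm:main} gives $\gamma_g(G)\le \frac{1}{2}(n(G)+c(G))$, with equality for edgeless graphs. This estimate and Theorem~\ref{thm:floor} do not decide Conjecture~\ref{conj:mindeg} for all disconnected claw-free graphs, and we leave that case open.

\begin{thebibliography}{99}

\bibitem{bresar-2019}
B.~Bre\v sar, Cs.~Bujt\'as, T.~Gologranc, S.~Klav\v zar, G.~Ko\v smrlj, T.~Marc, B.~Patk\'os, Zs.~Tuza, M.~Vizer,
The variety of domination games,
Aequationes Math.\ 93 (2019) 1085--1109.

\bibitem{book-2021}
B.~Bre\v sar, M.~A.~Henning, S.~Klav\v zar, D.~F.~Rall,
\emph{Domination Games Played on Graphs},
Springer, Cham, 2021.

\bibitem{bresar-2010}
B.~Bre\v sar, S.~Klav\v zar, D.~F.~Rall,
Domination game and an imagination strategy,
SIAM J.\ Discrete Math.\ 24 (2010) 979--991.

\bibitem{bujtas-2015}
Cs.~Bujt\'as,
Domination game on forests,
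Discrete Math.\ 338 (2015) 2220--2228.

\bibitem{BIK}
Cs.~Bujt\'as, V.~Ir\v si\v c, S.~Klav\v zar,
$1/2$-conjectures on the domination game and claw-free graphs,
European J.\ Combin.\ 101 (2022) 103467. Statement numbers refer to arXiv:2010.14273.

\bibitem{BIKX}
Cs.~Bujt\'as, V.~Ir\v si\v c, S.~Klav\v zar, K.~Xu,
On Rall's $1/2$-conjecture on the domination game,
arXiv:2006.02668.

\bibitem{dorbec-2019}
P.~Dorbec, M.~A.~Henning, S.~Klav\v zar, G.~Ko\v smrlj,
Cutting lemma and union lemma for the domination game,
Discrete Math.\ 342 (2019) 1213--1222.

\bibitem{dravec-2026}
T.~Dravec, D.~P.~Johnston, S.~Klav\v zar,
Domination game and total domination game played on Sierpi\'nski graphs,
arXiv:2608.21225.

\bibitem{james-2019}
T.~James, S.~Klav\v zar, A.~Vijayakumar,
The domination game on split graphs,
Bull.\ Aust.\ Math.\ Soc.\ 99 (2019) 327--337.

\bibitem{kinnersley-2013}
W.~B.~Kinnersley, D.~B.~West, R.~Zamani,
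Extremal problems for game domination number,
SIAM J.\ Discrete Math.\ 27 (2013) 2090--2107.

\bibitem{kosmrlj-2017}
G.~Ko\v smrlj,
Domination game on paths and cycles,
Ars Math.\ Contemp.\ 13 (2017) 125--136.

\bibitem{portier}
J.~Portier, L.~Versteegen,
Progress towards the $1/2$-Conjecture for the domination game,
arXiv:2301.05202.

\bibitem{versteegen-2024}
L.~Versteegen,
A proof of the $3/5$-conjecture in the domination game,
European J.\ Combin.\ 122 (2024) 104034.

\end{thebibliography}

\end{document}
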